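\documentclass[11pt]{amsproc}
\usepackage{amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\II}{\mathrm{II}}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{The Spherical Maximal Operators on Cartan--Hadamard Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{42B25, 53C21, 53D25}
\keywords{Spherical maximal operators, negative curvature, geodesic flow, transference.}

\begin{document}

\begin{abstract}
We show that the spherical maximal theorem fails in variable negative curvature. In every dimension $n\geq4$ we construct two complete simply connected manifolds, one with sectional curvature $K\leq-1$ and one with $-1\leq K<0$ and bounded geometry, on which the spherical maximal operator, and even its lacunary version, is unbounded on $L^p$ for all $p<\infty$. On these manifolds the operator of complex order $\alpha$ is bounded on $L^p$, $1<p<\infty$, if and only if $\Re\alpha>1/p$. More generally, every dilation invariant $L^p$ maximal inequality for their spherical means has the same best constant as on the real line. This is the largest value possible on a complete manifold.
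\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
Let $M$ be a complete Riemannian manifold of dimension $n$, and let $dv$ be the uniform probability measure on the unit sphere $S_xM\subset T_xM$. The spherical means on $M$ are
\[
A_tf(x)=\int_{S_xM}f(\exp_xtv)\,dv.
\]
By Liouville's theorem they are contractions on every $L^p(M)$. The exponential map also carries Stein's means of complex order over to $M$:
\[
M_t^\alpha f(x)=\frac1{\Gamma(\alpha)}\int_{\{y\in T_xM:\,|y|\leq1\}}(1-|y|^2)^{\alpha-1}f(\exp_xty)\,dy.
\]
For $f\in C_c^\infty(M)$ we continue them analytically to $\Re\alpha>(1-n)/2$ and put $\fm^\alpha f=\sup_{t>0}|M^\alpha_tf|$. Up to a constant, $\fm^0$ is the spherical maximal operator $\fm f=\sup_{t>0}|A_tf|$. We recall the main known results.

\smallskip
(i) On $\R^n$, $\fm$ is bounded on $L^p$ exactly for $p>n/(n-1)$. This is due to Stein \cite{St} for $n\geq3$ and to Bourgain \cite{Bo} for $n=2$.

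\smallskip
(ii) The same range holds on the hyperbolic space $\HH^n$, by El Kohen \cite{Ko} for $n\geq3$ and Ionescu \cite{Io} for $n=2$. For the other rank one symmetric spaces see \cite{NS,Io,DP}. On all these spaces $A_t$ is the average with respect to surface area.

\smallskip
(iii) Chen, Shen, Wang and Yan \cite{CSWY} gave necessary conditions and sufficient conditions for El Kohen's analytic family on $\HH^n$, which agrees with the one above at $\alpha=0$. Wang \cite{Wa} closed the gap between them up to the endpoint, using \cite{WY} and the Euclidean local smoothing estimate of \cite{OA}. The threshold on $\HH^n$ is the Euclidean one.

\smallskip
(iv) In variable curvature, the range $p>n/(n-1)$ persists for small radii on compact manifolds \cite{So}. At large radii, averages over balls with respect to Riemannian volume can behave badly, because the volume grows unevenly \cite{Str,MPSV,CMS}. That obstruction does not affect the means $A_t$: the operator $\fm^1$ is bounded for all $p>1$ on every $M$, by the maximal ergodic theorem.

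\subsection{Main results}
These results raise the question whether the hyperbolic theorem is a consequence of negative curvature or of symmetry. On a Cartan--Hadamard manifold (complete, simply connected, with sectional curvature $K\leq0$) geodesic spheres are embedded, and are at least as convex and as large as Euclidean ones. One might therefore expect Stein's theorem to hold there. We show that it fails for every finite exponent.

\begin{thm}\label{thm:1}
Let $n\geq4$. There are smooth Cartan--Hadamard manifolds $M_1$ and $M_2$ of dimension $n$, where $M_1$ has $K\leq-1$, and $M_2$ has $-1\leq K<0$ and bounded covariant derivatives of curvature of every order, with the following properties. On both, for every $1<p<\infty$:
\begin{enumerate}
\item[(a)] the operators $\fm$ and $f\mapsto\sup_{k\in\Z}|A_{2^k}f|$ are unbounded on $L^p$;
\item[(b)] $\fm^\alpha$ is bounded on $L^p$ if and only if $\Re\alpha>1/p$.
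\end{enumerate}
\end{thm}

This follows from an exact statement about best constants. For a compactly supported complex measure $\mu$ on $[0,\infty)$ put $A_\mu=\int A_t\,d\mu(t)$. For a family $\cF$ of such measures, let $N_p(\cF,M)\in[0,\infty]$ be the supremum of the $L^p(M)$ norms of the operators $f\mapsto\max_{\mu\in\cF'}|A_\mu f|$ over finite $\cF'\subset\cF$. On the real line, $A_tf(x)=\frac12(f(x+t)+f(x-t))$.

\begin{thm}\label{thm:2}
The manifolds $M_1$ and $M_2$ can be chosen so that, for every $1\leq p<\infty$ and every family $\cF$ invariant under the dilations $t\mapsto2^{\pm1}t$,
\[
N_p(\cF,M_1)=N_p(\cF,M_2)=N_p(\cF,\R).
\]
Every complete manifold $M$ satisfies $N_p(\cF,M)\leq N_p(\cF,\R)$.
\end{thm}

Thus, for $n\geq 4$, such an inequality holds on all negatively curved Cartan--Hadamard $n$-manifolds if and only if it holds on the line. Our examples are not pinched, and the dimensions $n=2,3$ are left open.

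The proof has two parts. We first construct a negatively curved manifold in which most geodesics record the elapsed time in the sheet that they occupy. This part borrows Veselago's negative refraction \cite{Ve}, Bennett's method of erasing a record by running a computation backwards \cite{Be}, and the smoothing of cone angles as in Gromov--Thurston \cite{GT}. It is analogous to the approximation of reflection laws by fine mirrors \cite{Pl,ABS}. We then place a finite cover of the relevant part of this manifold, almost isometrically, inside a simply connected one of the same dimension. This uses iterated doubling, warped products \cite{BO}, and the familiar device of changing a metric slowly along a radius (see for instance \cite{On}).

Section \ref{sec:2} contains preliminaries. In Section \ref{sec:3} we deduce Theorem \ref{thm:1} from Theorem \ref{thm:2}, which is proved in Section \ref{sec:4}.

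\section{Curvature and transference on Riemannian manifolds}\label{sec:2}

A \emph{domain} is a compact set $S$ cut out by finitely many inequalities $\rho_i\leq0$, where $\rho_i$ is smooth, with $d\rho_i\neq0$, near its \emph{face} $S\cap\{\rho_i=0\}$. Faces need not meet transversally. We write $\nu$ for the outer unit normal of a face and $\II$ for its second fundamental form, positive on round balls. A face is \emph{$\eta$-convex} if $\II\geq-\eta g$. If $\II>0$, then $(e^{A\rho_i}-1)/A$ has positive definite Hessian near the face for large $A$. By $\lambda S$ we mean $S$ with lengths multiplied by $\lambda$.

For $\tilde g=e^{2u}g$, a two-plane $\Pi$ and a function $\rho$ we have
\begin{gather}
e^{2u}\tilde K(\Pi)\leq K(\Pi)-\mathrm{tr}_\Pi\nabla^2u,\qquad
\widetilde{\II}=e^u\big(\II+(\partial_\nu u)g\big),\label{conf}\\
\tilde\nabla^2\rho=\nabla^2\rho-du\otimes d\rho-d\rho\otimes du+\langle du,d\rho\rangle g.\label{confH}
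\end{gather}
The sectional curvatures of $g+w^2dy^2$ are convex combinations of those of $g$ and the numbers $-\nabla^2w(e,e)/w$, $|e|=1$. In this metric
\begin{equation}\label{warp}
\nabla^2(w\cos sy)=\cos(sy)\big(\nabla_g^2w+(|dw|^2-s^2)\,w\,dy^2\big).
\end{equation}

Throughout, $m=n-1\geq3$. For a Riemannian manifold $\Sigma$, let $\widehat\Sigma$ be $\Sigma\times\HH^{m-2}$ with the metric $\cosh^2|y|\,g_\Sigma+g_{\HH^{m-2}}$, where $|y|$ is the distance to a base point. Then $\widehat\R=\HH^{m-1}$ and $\widehat{\HH^2}=\HH^m$. If $\Sigma$ is a surface, the curvatures of $\widehat\Sigma$ lie between $-1$ and $K_\Sigma$.

\begin{lem}\label{lem:complete}
Let $\overline D$ be a domain with $K<0$, strictly convex faces and contractible interior $D$, and let $\cC\subset D$ be compact. Then a neighbourhood of $\cC$ embeds isometrically in a Cartan--Hadamard manifold with pinched negative curvature and bounded derivatives of curvature, which contains a half-space of constant curvature disjoint from that neighbourhood.
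\end{lem}

\begin{proof}
Choose a compact connected smooth neighbourhood $\cC_1\subset D$ of $\cC$, and a compact set $\cC_2$ with $\cC_1\subset\cC_2\subset D$ in which all loops of $\cC_1$ contract. Take defining functions $\rho_i$ with positive definite Hessian near their faces. Put $\Psi=\sum\psi(\rho_i)$, where $\psi$ is smooth and convex, zero on $(-\infty,-\delta]$ and positive elsewhere. For small $\delta$, $\Psi$ is convex, vanishes near $\cC_2$ and is positive on $\partial D$.

Let $0<c<\min_{\partial D}\Psi$ be a regular value and $\rho=1-\Psi/c$. On $\{\rho>0\}$ the metric $\rho^{-2}g$ is complete, and it has $K<0$ by \eqref{conf}. Its curvature equals
\begin{equation}\label{cc}
\rho^2K_g(\Pi)+\rho\,\mathrm{tr}_\Pi\nabla^2\rho-|d\rho|^2.
\end{equation}
Since $g$ and $\rho$ are smooth up to the boundary, where $d\rho\neq0$, the curvature is pinched and has bounded derivatives.

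Near a boundary point use $\rho$ as one of the coordinates. By a cutoff at scale $\delta'$, replace $g$ by its value at that point. This changes \eqref{cc} by $O(\delta')$ and turns a small half-ball into a half-space of constant curvature. Do this in the component containing $\cC_1$ and pass to its universal cover, to which $\cC_1$ lifts.
\end{proof}

The next lemma is Calder\'on's transference principle \cite{Ca}.

\begin{lem}\label{lem:upper}
For every complete $M$ we have $N_p(\cF,M)\leq N_p(\cF,\R)$.
\end{lem}

\begin{proof}
We may assume that $\cF$ is finite, with supports in $[0,T]$. For a unit vector $v$ let $F_v(s)=f(\exp sv)$ and $G_v=\max_\mu|A_\mu F_v|$, a function on $\R$. By the symmetry $v\mapsto-v$ we have $\max_\mu|A_\mu f(x)|\leq\int_{S_xM}G_v(0)\,dv$. Moreover
\[
\int_{-R}^RG_v(s)^p\,ds\leq N_p(\cF,\R)^p\int_{-R-T}^{R+T}|F_v(s)|^p\,ds.
\]
Integrate against Liouville measure, use its invariance, divide by $2R$ and let $R\to\infty$.
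\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:3}

We assume Theorem \ref{thm:2}, so it suffices to work on the line. If $\phi\geq0$ is supported in $(-1/2,1/2)$, then $A_{2^k}\phi\geq\frac12\phi(\cdot-2^k)$. For $1\leq k\leq N$ these translates have disjoint supports. The lacunary operator thus has norm at least $N^{1/p}/2$ for every $N$, which proves (a).

For $\Re\alpha>0$ the means $M^\alpha_t$ come from a dilation invariant family of measures. On the line these measures give the operators
\[
T_t\phi(x)=\int_{-1}^1k(s)\phi(x-ts)\,ds,\qquad k(s)=c_\alpha(1-s^2)^{\alpha-1}|s|^{n-1},\quad c_\alpha\neq0.
\]
If $\Re\alpha>1/p$, then $k\in L^{q'}$ for some $1<q<p$. H\"older's inequality and the Hardy--Littlewood theorem show that $\sup_t|T_t\phi|$ is bounded on $L^p$.

If $\Re\alpha=1/p$, take $\phi(y)=y^{-\alpha}\mathbf 1_{[\delta,1/2]}(y)$, so that $\|\phi\|_p^p\leq\log(1/\delta)$. For $1\leq x\leq2$ we have $k(1-y/x)=c_\alpha(2y/x)^{\alpha-1}(1+O(y))$. Hence $|T_x\phi(x)|\geq c\log(1/\delta)-C$, and $\fm^\alpha$ is unbounded.

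Finally let $\Re\alpha<\beta=1/p$. The beta integral and analytic continuation give
\[
M_t^\beta f=\frac2{\Gamma(\beta-\alpha)}\int_0^1(1-s^2)^{\beta-\alpha-1}s^{n+2\alpha-1}M^\alpha_{ts}f\,ds.
\]
So $\fm^\beta f\leq C\fm^\alpha f$, and $\fm^\alpha$ is unbounded as well. \qed

\section{Proof of Theorem \ref{thm:2}}\label{sec:4}

Let $\T=\R/\Z$. An \emph{$\epsilon$-clock} in a Riemannian manifold is a pair $(\Omega,\theta)$ of the following kind. The set $\Omega$ is open, has null boundary and has compact closed $1$-neighbourhood. The map $\theta:\Omega\to\T$ is locally constant with finitely many values. For all $0\leq t\leq1$ and all $1$-Lipschitz $\phi$ on $\T$ with $|\phi|\leq1$,
\begin{gather}
\Big|\frac1{|\Omega|}\int_\Omega\phi(\theta)-\int_\T\phi\,\Big|\leq\epsilon,\label{clock1}\\
\frac1{|\Omega|}\int_\Omega\Big|A_t\big(\mathbf 1_\Omega\phi(\theta)\big)-\frac{\phi(\theta+t)+\phi(\theta-t)}2\Big|\leq\epsilon.\label{clock2}
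\end{gather}
An $\epsilon$-clock lifts to finite covers. It remains a $2\epsilon$-clock under sufficiently $C^2$-small changes of the metric.

We shall find clocks using the following manifolds. Fix $H=\HH^{m-1}$ and $o\in H$. The \emph{slab} of thickness $h$ is $H\times[0,h]$ with the metric $g_H+\cosh^2d(x,o)\,ds^2$. It is the region between two hyperplanes of $\HH^m$. For any line $\ell\subset H$ through $o$ we have $H=\widehat\ell$, and the slab is $\widehat Z$, where $Z=\ell\times[0,h]$ is a strip in $\HH^2$.

Let $\cS$ be a finite set of \emph{sheets}. A \emph{switch} along $\ell$ is a bijection of $\ell\times\cS$, up to finite sets, which is an isometry on each of finitely many intervals. It acts on $H\times\cS$, trivially in the factor $\HH^{m-2}$. Arrange finitely many slabs in a cycle, multiply each by $\cS$, and glue the top of each to the bottom of the next by a switch. Near a switch the result is $\widehat\Sigma$, where $\Sigma$ is a hyperbolic surface with finitely many cone points of angles $2\pi k$, $k\geq2$.

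We smooth each cone $d\varrho^2+k^2\sinh^2\varrho\,d\vartheta^2$ by replacing $k\sinh\varrho$ with
\[
\varsigma(\varrho)=\widetilde{\max}\big(\sinh(\varrho+\delta),\,k\sinh\varrho\big),\qquad\varrho\geq-\delta.
\]
Here $\widetilde{\max}$ is convex, homogeneous of degree one, smooth off the origin, and equal to $\max$ outside a narrow sector about the diagonal. Then $\varsigma''\geq\varsigma$, and the change takes place in a disc of radius $O(\delta)$. We take these discs so small that they stay away from the middle thirds of the slabs. The result is a smooth complete $m$-manifold with bounded curvature $K\leq-1$. If it is connected, we call it a \emph{layered manifold}.

Theorem \ref{thm:2} will follow from two propositions.

\begin{prop}\label{prop:clock}
For every $\epsilon>0$ there are a layered manifold $X$, a compact set $\cC\subset X$, a number $L$ and a smooth function $U(x,r)$ on $X\times[-L,L]$, nondecreasing in $r$, such that:
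\begin{enumerate}
\item[(i)] $G=e^{2U}(g_X+dr^2)$ has $K<0$ on $X\times[-L+1,L]$;
\item[(ii)] outside $\cC\times[-L+1,L]$, $U$ equals a convex function $U_0(r)$ that vanishes near $r=-L$;
\item[(iii)] $G$ has an $\epsilon$-clock whose closed $1$-neighbourhood lies in the interior of $\cC\times[-L,L]$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:fill}
Let $X$ be a layered manifold, $O\Subset X$ open and $L>0$. There are $n$-dimensional domains $\overline D_j$ as in Lemma \ref{lem:complete}, each with a smooth convex function $r\leq L$, such that:
\begin{enumerate}
\item[(i)] $\partial_\nu r\geq0$ on all faces in the region $r\geq-L$;
\item[(ii)] for a finite cover $O_j$ of $O$, $\overline D_j$ contains $O_j\times[-L,L]$, which meets no face except $\{r=L\}$ and carries the metric $dr^2+\varphi_j(r)^2g_X$, where $\varphi_j\to1$ in $C^\infty[-L,L]$.
\end{enumerate}
\end{prop}

\subsection{Proof of Proposition \ref{prop:clock}}

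An orbit crossing a copy of $H$ upwards has a \emph{state} $\zeta=(x,v,v_0)$, where $v\in T_xH$ and $v_0>0$ are the tangential and normal velocities. Passage through slabs and switches preserves the flux measure $v_0\,dx\,dv\,dv_0$. Put $\cN(x,v,v_0)=(x,-v,v_0)$. A \emph{law} is a map
\[
(\zeta,\mathsf s)\mapsto(\zeta,\pi(x)\mathsf s)\qquad\text{or}\qquad(\zeta,\mathsf s)\mapsto(\cN\zeta,\pi(x)\mathsf s),
\]
where the permutation $\pi(x)$ of $\cS$ is locally constant off a closed null set. A \emph{plate} is a finite row of slabs joined by smoothed switches.

\begin{lem}\label{lem:plate}
For every law there is a sequence of plates, with sheet sets $\cS\times\mathcal R$ and $0\in\mathcal R$, with the following property. On the sheets $\cS\times\{0\}$, the transit maps converge locally in measure to the law, and the transit times to zero. The same holds downwards for the inverse law. Finitely many laws can be treated with the same sets $\mathcal R$.
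\end{lem}

\begin{proof}
Let $\xi_1,\dots,\xi_{m-1}$ be the projections of $H$ to mutually orthogonal lines through $o$. They form a coordinate system. Divide a large compact part of $H$ into grid cells in these coordinates, labelled by $q\in\mathcal R=(\Z/J)^{m-1}$. Pick a point $x_q$ in each cell, and apply the following switches in order.

First add $q(x)$ to the $\mathcal R$-component of the sheet, using one switch for each coordinate. Next apply $(\mathsf s,q)\mapsto(\pi(x_q)\mathsf s,q)$.

If the law contains $\cN$, continue as follows. On the sheets labelled $q$, translate $x_q$ to $o$ along the line joining them, using one switch for each $q$. Then, for each $i$, reflect every interval $k\delta<\xi_i<(k+1)\delta$ contained in $[-1,1]$ about its midpoint. Then undo the translations. The total effect is to move $x$ by $O(\delta)$ and to replace $v$ by $-v$, up to an error that tends to zero with the mesh of the grid.

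Finally subtract $q(x)$. This returns the $\mathcal R$-component to $0$, unless $x$ has left its cell.

Almost every orbit misses the singular set. So the claim follows by letting the smoothing radii, the thicknesses of the slabs, $\delta$ and the mesh tend to zero, in this order, while the grid exhausts $H$. The downward passage is treated in the same way.
\end{proof}

We now construct the clock. Fix a small $\epsilon$ and put $L=1/\epsilon$. We shall choose $h$ small and then $\kappa$ much smaller.

\smallskip
\emph{Step 1: a potential that reveals the speed.}
Arrange five slabs $Z_0,\dots,Z_4$ in a cycle, with $Z_0$ of thickness $h$ and the others of thickness $h^2$. On $Z_2$ and $Z_3$ put $V(x,s)=\chi(s/h^2)\chi_1(x)$, and put $V=0$ elsewhere. Here $\chi\in C_c^\infty(0,1)$ is nonnegative, nonzero and symmetric about $1/2$, and $0\leq\chi_1\in C_c^\infty(H)$ equals $1$ on $B(o,3)$. Let $F_i$ be the transit map of $Z_i$ for the equation
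\begin{equation}\label{newton}
\nabla_{\dot\gamma}\dot\gamma=\tfrac\kappa2\nabla V.
\end{equation}
Then $F_3=F_2$ and $F_4=F_1$. Time reversal, combined with the mirror symmetry of a slab, gives
\begin{equation}\label{rev}
F_i\,\cN F_i=\cN.
\end{equation}

Let $\cK=\{d(x,o)\leq2,\ \epsilon\leq|v|\leq2,\ \epsilon\leq v_0\leq2\}$. For $\zeta\in\cK$ let $x,y,y'$ be the positions of $\zeta$, $F_1\zeta$, $F_2F_1\zeta$. We claim that $\zeta\mapsto(x,y,y')$ is injective on $\cK$.

The pair $(x,y)$ determines the direction of $\zeta$. Given the position and direction, $y'$ is a smooth function of $\kappa/(|v|^2+v_0^2)$. So it suffices that $\partial_\kappa y'\neq0$ at $\kappa=0$ throughout $\cK$. After magnification by $h^{-2}$, the passage through $Z_2$ converges smoothly, as $h\to0$, to a Euclidean one with displacement
\[
\cosh d(x,o)\;v\int_0^1(v_0^2+\kappa\chi(s))^{-1/2}\,ds.
\]
Its $\kappa$-derivative does not vanish, since $v\neq0$. The claim follows for small $h$ and then small $\kappa>0$.

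\smallskip
\emph{Step 2: the laws.}
Let $\tau(\zeta)$ be the duration of the passage through $Z_0$ that ends at $\zeta$. On $\cK$ it is comparable to $h$, and by Step 1 it is a continuous function of $(x,y,y')$. We can therefore choose a finite partition $c:H\to\Z/J'$ with null boundaries, an integer $N\geq1/\epsilon$ and an integer valued function $\beta$ such that
\begin{equation}\label{beta}
\big|N^{-1}\beta\big(c(x),c(y),c(y')\big)-\tau(\zeta)\big|\leq h^2,\qquad\zeta\in\cK.
\end{equation}
Take the sheets $(a,b,j)\in\Z/J'\times\Z/J'\times\Z/N$. Join the five slabs by the following laws, where $c$ is evaluated at the point of crossing:
\[
\begin{array}{ll}
Z_0\to Z_1: & a\mapsto a+c,\\
Z_1\to Z_2: & b\mapsto b+c,\\
Z_2\to Z_3: & j\mapsto j+\beta(a,b,c)\ \text{ and }\ \zeta\mapsto\cN\zeta,\\
Z_3\to Z_4: & b\mapsto b-c,\\
Z_4\to Z_0: & a\mapsto a-c.
\end{array}
\]
Downward orbits obey the inverse laws. We call this the \emph{ideal system}.

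Suppose that an orbit leaves $Z_0$ in the state $\zeta\in\cK$ on the sheet $(0,0,j)$. By \eqref{rev} its five crossing points are $x,y,y',y,x$. It returns to $Z_0$ in the state $\cN\zeta$ on the sheet $(0,0,j+\beta)$, with $\beta$ as in \eqref{beta}. Since $(F_0\cN)^2$ is the identity, the orbit then alternates between one chord of $Z_0$ and its mirror image. Each cycle takes time $\tau+O(h^2)$ and increases $j/N$ by $\tau+O(h^2)$. By symmetry, downward orbits do the same, except that $j/N$ decreases.

\smallskip
\emph{Step 3: the metric.}
Let $\chi_0(r)$ be smooth and nondecreasing, zero for $r\leq-L+1$ and one for $r\geq-L+2$. Choose $C_0>0$ with $|\nabla^2(\chi_0V)|\leq C_0$. Let $\omega(r)$ be smooth and convex, zero near $-L$, with $\omega''\geq4C_0$ for $r\geq-L+1$. Define
\[
e^{2U}=e^{2\kappa\omega(r)}+\kappa\chi_0(r)V,\qquad U_0=\kappa\omega.
\]
Let $X$ be any layered manifold obtained by inserting plates between the $Z_i$, with $V=0$ on the plates. Property (ii) is clear.

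For (i), note that $U=\kappa(\omega+\chi_0V/2)+O(\kappa^2)$ in $C^2$. Let $\Pi$ be a two-plane and put $e=|dr|_\Pi|^2\in[0,1]$. In the product metric, for $r\geq-L+1$,
\[
K(\Pi)\leq-(1-e),\qquad\mathrm{tr}_\Pi\nabla^2U\geq\kappa C_0(4e-1)-O(\kappa^2).
\]
Distinguishing $e\leq1/2$ and $e\geq1/2$, we get (i) from \eqref{conf}. The smallness required of $\kappa$ does not depend on the plates.

\smallskip
\emph{Step 4: the clock.}
For $r\geq-L+2$, the factor $e^{2U}$ is the sum of a function of $r$ and a function on $X$. By Maupertuis' principle, the $X$-component of a unit speed geodesic of $G$ solves \eqref{newton} after a time change with derivative $e^{2U}=1+O(\kappa)$. We use the same description to define the ideal system in dimension $n$. Put
\[
\Omega=B(o,1)\times(0,h)\times\{a=b=0\}\times\{|r|<L-4\},\qquad\theta=j/N,
\]
where the first two factors lie in $Z_0$. Then \eqref{clock1} holds.

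Among the unit vectors over $\Omega$, discard those with $|v|<2\epsilon$, $|v_0|<2\epsilon$ or $|r|>L-5$, and those whose chord leaves $B(o,1)\times[0,h]$. Their proportion is at most $C_n\epsilon+O(h)$. For a given $t\in[0,1]$, discard also those which lie outside $Z_0$ at time $t$. Along a chord the initial point is uniformly distributed in time, and visits to $Z_0$ of duration comparable to $h$ alternate with absences of duration $O(h^2)$. So, for small $\kappa$, this removes a further proportion $O(h)$.

Each remaining orbit is in $\Omega$ at time $t$. It has made $O(1/h)$ cycles, so by Step 2 the value of $\theta$ has changed by $(\operatorname{sign}v_0)\,t+O(h)$. Each sign occupies half of every unit sphere. Thus the ideal system satisfies \eqref{clock2} with error $C_n\epsilon+O(h)$.

Now replace the five laws by the plates of Lemma \ref{lem:plate}, and place $\Omega$ in the sheets with $\mathcal R$-component $0$. To make $X$ connected, add one switch that permutes all sheets cyclically over a distant half-line. The orbits considered above cross a bounded number of plates. All transit maps preserve the flux measure, so their compositions converge in measure to the ideal ones, and the extra time tends to zero in measure. Hence the left side of \eqref{clock2} converges to its ideal value, uniformly in $t$ and $\phi$. We obtain a $(C_n+1)\epsilon$-clock. Since $\epsilon$ is arbitrary, Proposition \ref{prop:clock} follows. \qed

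\subsection{Proof of Proposition \ref{prop:fill}}

We build $\overline D_j$ from its $m$-dimensional cross-sections, which change by two kinds of moves.

An \emph{$\eta$-deformation} is a smooth family of metrics $g_s$, $0\leq s\leq1$, together with decreasing domains $S_s=\{\rho_i(\cdot,s)\leq0\}$, where the $\rho_i$ are smooth in $s$, such that:
\begin{enumerate}
\item[(D1)] $K\leq1+\eta$ and $\partial_sg_s\geq-\eta g_s$ on $S_s$;
\item[(D2)] the faces are $\eta$-convex, and $\partial_s\rho_i\geq0$ wherever $\rho_i=0$;
\item[(D3)] at most $n$ faces pass through a point, and their outer normals there have inner products at least $-\eta$.
\end{enumerate}
Faces may be empty for some $s$. A \emph{cut} replaces $S$ by $S\cap\{\Phi\leq0\}$, where $|d\Phi|\geq1/2$ on $\{\Phi=0\}$ and
\begin{equation}\label{cut}
\nabla^2\Phi+\Phi g\geq\tfrac12g,\qquad|d\Phi|\leq100\qquad\text{on }S\cap\{\Phi\geq0\}.
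\end{equation}
A \emph{chain} is a finite sequence of deformations. The first starts from a compact convex manifold with corners, of diameter at most $1/2$, in a Cartan--Hadamard manifold. Each of the others starts, up to isometry, from the end of the preceding one or from a cut of it. A domain is \emph{reachable} if it is the end of chains in which the sum of the errors $\eta$ is arbitrarily small.

\begin{lem}\label{lem:cone}
Let $(S,g)$ be reachable and $O\Subset\operatorname{int}S$. There is an $n$-dimensional domain $\overline D$ as in Lemma \ref{lem:complete}, with a convex function $r\leq R$, such that $\partial_\nu r\geq0$ on the faces in $\{r\geq R/2\}$. It contains $O\times[R/2,R]$, which meets only the face $\{r=R\}$ and has the metric $dr^2+c^2r^2(r/R)^{2b}g$ with $1\leq c\leq2$ and $0<b<1$.
\end{lem}

\begin{proof}
Take a chain with small total error $\eta$, and identify all its domains with subsets of the initial one. Parametrize the whole chain by $s\in[0,1]$, with $\partial_sg_s\geq-2\eta g_s$ and with a pause at each end and between consecutive deformations. Divide each inner pause into three parts. A cut takes effect at the end of the first part.

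\smallskip
\emph{Step 1: strict inequalities.}
In each deformation let $d_i$ be the signed $g_s$-distance to $\{\rho_i=0\}$, negative inside. Put $u=\sum_i\psi(d_i)$, where $\psi$ is convex, vanishes on $(-\infty,-\delta]$ and has $\psi'(0)=\sqrt\eta$. By (D2), (D3) and compactness, for small $\delta$ we have
\[
0\leq u\leq\eta,\qquad|du|\leq n\sqrt\eta,\qquad\nabla^2u\geq-\eta g_s,\qquad\partial_su\geq-\eta,
\]
and $\partial_\nu u\geq\sqrt\eta/2$ on every face. In the second part of each inner pause, interpolate linearly between the two adjacent functions $u$. As $u\to0$ uniformly when $\delta\to0$, all these bounds persist, except the last one on a face just made by a cut. Such a face already has $\II\geq g_s/200$.

By \eqref{conf}, the metrics $\bar g_s=e^{2u+8\eta(1+s)}g_s$ have $K<1$, $\partial_s\bar g_s>0$ and strictly convex faces. By \eqref{confH}, each cut function satisfies $\bar\nabla^2\Phi+\Phi\bar g_s>0$ on $\{\Phi\geq0\}$ during its pause. In the initial pause the same inequality holds everywhere for $\Phi_0=d(\cdot,x_0)^2-1$, where $x_0$ is a point of the initial domain.

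\smallskip
\emph{Step 2: defining functions.}
In each deformation replace $\rho_i$ by
\[
(e^{A\rho_i}-1)/A+\sigma(s),\qquad\sigma(s)=\sigma_0e^{\Lambda s},
\]
with $A$ and $\Lambda$ large and then $\sigma_0>0$ small. This moves the faces slightly inwards. Near its face, each new function $\rho$ satisfies
\begin{equation}\label{strict}
\partial_s\rho>0,\qquad\bar\nabla^2\rho+\rho\,\bar g_s>0.
\end{equation}
For the first inequality we used that $\partial_s\rho_i\geq-C|\rho_i|$ near the old face, by (D2). Add the same $\sigma$ to the function $\Phi$ of a cut following this deformation, and add the first $\sigma$ to $\Phi_0$. Then \eqref{strict} holds for $\Phi+\sigma$ wherever it is nonnegative, and for $\Phi_0+\sigma$ throughout the initial pause.

In the third part of an inner pause we use the functions of both adjacent deformations. Let $\Lambda$ grow rapidly from one deformation to the next, and choose the small constants $\sigma_0$ so that the two functions $\sigma$ agree at the middle of this part. For either system of defining functions, $-\max_i\rho_i$ is comparable to the distance from the boundary. Hence the new inequalities are strictly weaker than the old ones at the start of this part, and strictly stronger at its end.

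\smallskip
\emph{Step 3: slow expansion.}
Put $s=\varepsilon\log r$, $R=e^{1/\varepsilon}$ and $G=dr^2+r^2\bar g_s$. The shape operator of the level sets of $r$ is $r^{-1}(I+\frac\varepsilon2\bar g_s^{-1}\partial_s\bar g_s)$, so $r$ is convex. By the Gauss, Codazzi and Riccati equations, the tangential, mixed and radial curvatures, multiplied by $r^2$, are respectively
\[
K_{\bar g_s}-1+O(\varepsilon),\qquad O(\varepsilon),\qquad-\tfrac\varepsilon2\bar g_s^{-1}\partial_s\bar g_s+O(\varepsilon^2).
\]
Every two-plane has an orthonormal basis $e_1$, $\cos\vartheta\,e_2+\sin\vartheta\,\partial_r$ with $e_1,e_2$ tangential. So, for small $\varepsilon$,
\[
r^2K\leq-c_1\cos^2\vartheta+C\varepsilon|\cos\vartheta\sin\vartheta|-c_1\varepsilon\sin^2\vartheta<0.
\]
In an orthonormal frame beginning with $\partial_r$, a direct computation gives
\begin{equation}\label{hess}
r\,\nabla_G^2(r\rho)=
\begin{pmatrix}\varepsilon\,\partial_s\rho+O(\varepsilon^2)&O(\varepsilon)\\ O(\varepsilon)&\bar\nabla^2\rho+\rho\bar g_s+O(\varepsilon)\end{pmatrix}.
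\end{equation}
This is positive definite for small $\varepsilon$ on any compact set where \eqref{strict} holds.

Define $\overline D$ by $r\leq R$ and the following inequalities, each imposed on its own range of $s$:
\[
r\rho\leq0,\qquad r(\Phi+\sigma)\leq r_\Phi,\qquad r(\Phi_0+\sigma)\leq-1.
\]
Here $r_\Phi$ is the radius at the middle of the first part of the pause containing the cut. As $\varepsilon\to0$, the cut inequality is vacuous at the start of that part, and tends to $\Phi+\sigma\leq0$ from its end onwards. So $\overline D$ is a domain lying where $G$ is defined. Its faces are strictly convex, by \eqref{hess} and the formula for the shape operator.

By \eqref{strict}, $\partial_r$ points strictly outwards along every face except the bottom face $r(\Phi_0+\sigma)=-1$, where it points inwards. Thus $D$ is a union of radial intervals issuing from the open bottom face. That face is a small perturbation of the interior of the initial domain, so $D$ is contractible. In the last pause $u=0$ on $O$, which gives the stated metric with $c=e^{8\eta}$ and $b=4\eta\varepsilon$.
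\end{proof}

The next lemma creates topology in the cross-sections. Let $P$ be a compact surface with corners, with constant negative curvature, convex faces and right angles. A \emph{mirror} of $P$ is a geodesic face across which $P$ doubles to a smooth surface with corners. Let $C$ be a union of disjoint mirrors, and let $DP$ be the double of $P$ along $C$. Write $I=[-\lambda,\lambda]$.

\begin{lem}\label{lem:double}
Suppose that distinct components of the preimage of $C$ in the universal cover of $P$ are more than $6$ apart. If $P\times I^{m-2}$ is reachable, then so is $DP\times I^{m-2}$.
\end{lem}

\begin{proof}
Put $B=P\times I^{m-3}$ and $DB=DP\times I^{m-3}$, and write $C$ also for $C\times I^{m-3}$. The distance $d$ from $C$ is smooth and convex on $\{d\leq3\}$, and $\partial_\nu d\geq0$ on the other faces of $B$, which we call \emph{sides}. Let $f=\chi(d)$, where $\chi(t)=t$ for $t\leq1$, $\chi$ is constant for $t\geq3$, and $-1\leq\chi''\leq0$. Then $\chi''+\chi\geq0$, and $\chi^2+\chi'^2$ is nondecreasing. Hence
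\begin{equation}\label{f}
\nabla^2f+fg_B\geq0,\qquad f^2+|df|^2\geq1,\qquad f\leq3,\qquad|df|\leq1.
\end{equation}
Moreover $\nabla^2f=O(f)$, $|df|=1$ where $f\leq1$, and $0\leq\partial_\nu f=O(f)$ on the sides. We pass from $B\times I$ to $DB\times I$ with total error $O(\epsilon)$, for any small $\epsilon$.

\smallskip
\emph{Step 1: opening a wedge.}
Move faces inwards until the domain is $\{f\geq\epsilon\}\times[-\pi\epsilon/2,\pi\epsilon/2]$. This is an $O(\epsilon)$-deformation. Its end is the case $s=0$ of the family
\begin{gather*}
g_s=g_B+w^2dy^2,\qquad w=sf+(\pi/2-s)\epsilon,\qquad0\leq s\leq\pi/2,\\
S_s=\{|y|\leq1,\ \rho\leq0\},\qquad\rho=\frac{\pi\epsilon/2-w\cos sy}{s}.
\end{gather*}
The function $\rho$ is smooth at $s=0$, and $\rho\leq0$ means
\begin{equation}\label{face}
f\geq\epsilon+\frac{\pi\epsilon}2\cdot\frac{\sec(sy)-1}s.
\end{equation}
The right side increases with $s$. We have $\partial_sw=f-\epsilon\geq0$, and $K\leq1$ by \eqref{f}. The sides are convex and the faces $y=\pm1$ are totally geodesic.

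On the face $\rho=0$, \eqref{face} gives $f\cos sy=O(\epsilon)$. It follows that
\[
|d\rho|^2=|df|^2\cos^2sy+\sin^2sy\geq\tfrac12
\]
there, and \eqref{warp} gives $\nabla^2\rho=O(f\cos sy)=O(\epsilon)$. The normal of this face has nonnegative inner product with the normals of $y=\pm1$, and inner product $O(f\cos sy)$ with those of the sides. So this family is an $O(\epsilon)$-deformation.

To describe its end, let $T$ be $B\times(\R/2\pi\Z)$ with the circles over $C$ collapsed, and with the metric $g=g_B+f^2d\vartheta^2$. Since $C$ consists of mirrors, $T$ is a smooth Riemannian manifold with corners. It has $K\leq1$ and convex sides, and it does not depend on $\epsilon$. The function $z=f\cos\vartheta$ is smooth on $T$. Setting $\vartheta=\pi y/2$, we see that we have reached $\{z\geq\epsilon\}$.

The hypersurface $\{z=0\}$ is isometric to $DB$. It is fixed by the isometry $\vartheta\mapsto\pi-\vartheta$, which changes the sign of $z$. On it $|dz|=1$ and $\nabla^2z=0$. By \eqref{warp} and \eqref{f},
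\begin{equation}\label{z}
\nabla^2z+zg\geq0,\qquad z^2+|dz|^2\geq1\qquad\text{on }\{z\geq0\},
\end{equation}
and $\partial_\nu z\geq0$ on the sides there.

\smallskip
\emph{Step 2: cutting away the wedge.}
Let $\psi(z)$ be convex, zero for $z\leq\epsilon$ and equal to $z-2\epsilon$ for $z\geq3\epsilon$. Deform the metric through $e^{2s\psi}g$, $0\leq s\leq1$. By \eqref{conf} and \eqref{z},
\[
e^{2s\psi}K\leq1+2s\psi'z\leq1+2s\psi+4\epsilon,
\]
so this is an $O(\epsilon)$-deformation.

Put $\tilde g=e^{2\psi}g$, $a=z-3\epsilon$ and $\Phi=(e^{2a}-1)/2$. For $a\geq0$ we have $\Phi\geq a+a^2$. So \eqref{confH} and \eqref{z} give
\begin{align*}
\tilde\nabla^2\Phi+\Phi\tilde g&\geq e^{2a}\big(\nabla^2z+(|dz|^2+a+a^2)g\big)\\
&\geq e^{2a}\big(|dz|^2+a^2-3\epsilon\big)g\geq(1-O(\epsilon))\tilde g.
\end{align*}
Also $|d\Phi|_{\tilde g}\leq e^3$, and $|d\Phi|_{\tilde g}=1+O(\epsilon)$ where $a=0$. We may therefore cut down to $\{\epsilon\leq z\leq3\epsilon\}$. On this set $\psi\leq\epsilon$, so returning from $\tilde g$ to $g$ is another $O(\epsilon)$-deformation.

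\smallskip
\emph{Step 3: flattening.}
Extend $T$ slightly and symmetrically beyond its sides, and use the gradient lines of $z$ as coordinates near $DB$. The metric becomes $b(x,z)\,dz^2+g_z$ and the sides become $\{\rho_i(x,z)=0\}$. Here $b$, $g_z$ and $\rho_i$ are even in $z$, $b(x,0)=1$ and $g_0=g_{DB}$.

Replace $z$ by $\tau z$ in $b$, $g_z$ and $\rho_i$, and let $\tau$ decrease from $1$ to $0$. Along $z=0$, this leaves the tangential parts of the curvature and of the second fundamental forms of the sides unchanged, and multiplies their normal parts by $\tau^2$. The mixed parts vanish by symmetry. Hence, for $\epsilon\leq z\leq3\epsilon$, we have $K\leq1+O(\epsilon)$, the faces are $O(\epsilon)$-convex, and their normals have inner products $O(\epsilon)$.

To keep the underlying domain fixed, choose diffeomorphisms $\Psi_z=\mathrm{id}+O(z^2)$ from $DB$ onto $\{\rho_i(\cdot,z)\leq0\}$, and pull back by $(x,z)\mapsto(\Psi_{\tau z}x,z)$. The resulting metrics have $\tau$-derivative $O(\epsilon)$. This $O(\epsilon)$-deformation ends at the product $DB\times[\epsilon,3\epsilon]$. Stretching the interval completes the proof.
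\end{proof}

Call a domain $S$ \emph{attainable} if, for arbitrarily small $\lambda$, some finite cover of $\lambda S$ is reachable.

Let $W$ be the group generated by the reflections in $q\geq2$ pairwise ultraparallel lines bounding a region of $\HH^2$. Let $P_0$ be the part of that region within distance $1$ of the convex hull of the limit set. It is a compact convex disc with $q$ mirrors. Its double $P_*$ along all of them is a sphere with $q$ holes.

\begin{lem}\label{lem:planar}
The product $P_*\times[-1,1]^{m-2}$ is attainable.
\end{lem}

\begin{proof}
For small $\lambda$, $\lambda P_0\times I^{m-2}$ is an allowed initial domain. Starting from $\lambda P_0$, double repeatedly along a maximal family of remaining mirrors with mutual distances greater than $6$.

By induction, no surface obtained in this way has an essential loop of length at most $12$. Indeed, suppose this holds for the current surface. Its mirrors have length $O(\lambda)$, so the hypothesis of Lemma \ref{lem:double} is satisfied. A closed geodesic in the double either stays in one half or contains two arcs from $C$ to $C$, each longer than $6$. Thus the induction continues, and Lemma \ref{lem:double} applies at every step.

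The process terminates. The number of tiles (copies of $\lambda P_0$) within distance $7$ of a mirror is bounded in terms of $\lambda$ and $P_0$. By maximality, a mirror that is not used at some step is within distance $6$ of one that is. So this number is strictly larger for each of its two copies in the double.

The final surface is orientable and has no mirrors left. It is therefore a finite cover of $\lambda P_*$.
\end{proof}

A \emph{body} in a complete connected manifold with $K<0$ is a compact domain with smooth strictly convex boundary whose inclusion is a homotopy equivalence. Its outer parallel domains are bodies, and they exhaust the manifold.

\begin{lem}\label{lem:body}
Every layered manifold has bodies, and all of them are attainable.
\end{lem}

\begin{proof}
We begin with three observations.

\smallskip
(a) Consider a family with $K\leq0$ that is a $0$-deformation except for the inequality on $\partial_sg_s$. If its start is attainable, so is its end. Indeed $\lambda^2e^{2\Lambda s}g_s$ is a $0$-deformation on every finite cover, with $\Lambda$ independent of $\lambda$ and of the cover.

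\smallskip
(b) If a body $S'$ lies in the interior of a convex manifold with corners $S$, then (a) applies to the domains $S\cap\{d(\cdot,S')\leq t\}$ with $t$ decreasing to $0$. It also applies to the outer parallel domains of a body, pulled back to a fixed one. So if one body of a manifold is attainable, all are, and we call the manifold attainable. A body remains one for nearby metrics. Hence attainability is constant along a smooth path of complete negatively curved metrics, each of which has a body.

\smallskip
(c) A manifold of pinched negative curvature that is bi-Lipschitz diffeomorphic to a convex cocompact hyperbolic manifold has a body. Indeed, the orbits of its fundamental group in the universal cover are quasiconvex, by the Morse lemma. In pinched negative curvature the convex hull of a quasiconvex set lies within bounded distance of it \cite{Bw}. So there is a compact convex core, and the square of the distance from it is strictly convex outside it. Strictly convex functions are uniform limits of smooth functions with positive definite Hessian \cite{GW}. A level set of such an approximation bounds a body.

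\smallskip
Now add the factors $[-1,1]$ to $P_*$ one at a time, replacing $g$ by $dy^2+\cosh^2(sy)\,g$ at each step. For $0\leq s\leq1$ these metrics have $K\leq0$ and convex, mutually orthogonal faces. At $s=0$ we have the product in Lemma \ref{lem:planar}. At $s=1$ we have a convex neighbourhood of the core of $\widehat{\Sigma_q}$, where $\Sigma_q\supset P_*$ is the complete hyperbolic sphere with $q$ funnels. By (a) and (b), $\widehat{\Sigma_q}$ is attainable.

Next let $\Sigma$ be any orientable, noncompact, convex cocompact hyperbolic surface whose fundamental group has rank $k\geq1$. Cutting it along $k$ disjoint geodesics shows that $\widehat\Sigma$ arises as follows: remove from $\HH^m$ a family of $2k$ half-spaces whose closures, including points at infinity, are disjoint, and pair their boundaries by orientation preserving isometries. Since $m\geq3$, the configurations of $2k$ disjoint round balls in $S^{m-1}$ form a connected set. The possible pairings form a connected set as well. So $\widehat\Sigma$ is joined to $\widehat{\Sigma_{k+1}}$ by a smooth path of convex cocompact hyperbolic manifolds, and it is attainable.

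Finally let $X$ be layered. Each of its switches is conjugate, by a rotation of $H$ about $o$, to a switch along one fixed line. Thus $X$ is obtained from a manifold $\widehat\Sigma$ by cutting each slab along its middle hyperplane and regluing by a rotation. Here $\Sigma$ is a complete surface of finite type with pinched negative curvature, and all its ends have infinite area. Its fundamental group is nontrivial because the slabs form a cycle.

Deform these rotations to the identity in $SO(m-1)$. In the middle third of each slab this amounts to pulling back the metric by bi-Lipschitz maps $(x,s)\mapsto(Q(s)x,s)$, where $Q(s)\in SO(m-1)$ is constant near the ends. So $X$ is joined to $\widehat\Sigma$ by a path of mutually bi-Lipschitz metrics of pinched negative curvature.

Passing to a double cover, which is harmless, we may assume that $\Sigma$ is orientable. By uniformization and the Schwarz lemma of Ahlfors and Yau \cite{Ya}, its complete pinched negatively curved metric is $e^{2u}g_0$, with $g_0$ hyperbolic and $u$ bounded. The ends have infinite area, so $g_0$ is convex cocompact. For $0\leq s\leq1$, the metric $e^{2su}g_0$ has curvature $e^{-2su}(s-1+se^{2u}K_\Sigma)$, which is pinched negative. The corresponding metrics on $\widehat\Sigma$ complete a path to an attainable manifold, and (b) and (c) apply along the whole path.
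\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fill}]
Choose a body $S\subset X$ with $O\Subset\operatorname{int}S$. By Lemma \ref{lem:body}, finite covers of $\lambda_jS$ are reachable for a sequence $\lambda_j\to0$. Apply Lemma \ref{lem:cone}, divide lengths by $c\lambda_jR$, and translate the radial coordinate so that the top face is $\{r=L\}$. Over $O$ the metric becomes $dr^2+\varphi_j^2g_X$, where
\[
\varphi_j(r)=\big(1+c\lambda_j(r-L)\big)^{1+b}\longrightarrow1.
\]
For large $j$, the interval $[-L,L]$ lies in the range covered by Lemma \ref{lem:cone}.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Given $\epsilon$, take $X,\cC,L,U$ from Proposition \ref{prop:clock}, and apply Proposition \ref{prop:fill} with $O\supset\cC$. Lift $U$ to $O_j\times[-L,L]$ and extend it to $\overline D_j$ by $U_0(r)$, with $U_0=0$ for $r\leq-L$. Multiply the metric by $e^{2U}$.

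Over $\cC\times[-L+1,L]$ the new metric has $K<0$ for large $j$, because $\varphi_j\to1$. Elsewhere it has $K<0$ by \eqref{conf}, because $U_0(r)$ is convex. The faces stay strictly convex, since $\partial_\nu U\geq0$. For large $j$ the lifted clock is a $2\epsilon$-clock.

By Lemma \ref{lem:complete}, we obtain for each $k$ a Cartan--Hadamard $n$-manifold $Y_k$ with pinched negative curvature, bounded derivatives of curvature, a $(1/k)$-clock, and a half-space of constant curvature at distance greater than $1$ from the clock.

\smallskip
We now join these manifolds. To build $M_1$, scale $Y_k$ by a power of $2$ so that $K\leq-4$, and put $\psi_*=-\log2$. To build $M_2$, scale it so that the curvature tensor and its first $k$ derivatives are bounded by $1$, and put $\psi_*=0$.

On the half-space the metric is $e^{2\psi_k}g_{\HH^n}$, where the constant $\psi_k$ satisfies $\psi_k\leq\psi_*$ in the first case and $\psi_k\geq\psi_*$ in the second. Replace $\psi_k$ by a monotone function $\psi$ of the $g_{\HH^n}$-distance from the bounding hyperplane, equal to $\psi_k$ near the hyperplane and to $\psi_*$ far from it. Choose it with $|\psi'|,|\psi''|\leq1/10$, and with higher derivatives bounded independently of $k$. By \eqref{conf}, $K\leq-e^{-2\psi}/2$ in this region.

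Remove a smaller half-space on which $\psi=\psi_*$. Glue what remains of the $Y_k$ to $(\HH^n,e^{2\psi_*}g_{\HH^n})$ in place of a sequence of half-spaces at mutual distance at least $1$. The result is smooth, complete and simply connected. After a final dyadic scaling in the second case, it has the curvature bounds stated in Theorem \ref{thm:1}. For every $k$, some dyadic rescaling of it contains a $(1/k)$-clock $(\Omega_k,\theta_k)$.

\smallskip
Let $M$ be either manifold, let $\mu_1,\dots,\mu_l\in\cF$ and let $0\neq\phi\in C_c^\infty(\R)$. Put $\phi^*=\max_i|A_{\mu_i}\phi|$. Dyadic rescaling of $M$ does not change $N_p(\cF,M)$. By dyadic invariance we may also assume that the $\mu_i$ and $\phi$ are supported in $[-1/8,1/8]$. We can then regard $\phi$ and $\phi^*$ as Lipschitz functions on $\T$.

For $f_k=\mathbf 1_{\Omega_k}\phi(\theta_k)$, \eqref{clock1} and \eqref{clock2} give
\begin{align*}
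\|f_k\|_p^p&=|\Omega_k|\big(\|\phi\|_p^p+o(1)\big),\\
\int_{\Omega_k}\max_i|A_{\mu_i}f_k|^p&=|\Omega_k|\big(\|\phi^*\|_p^p+o(1)\big).
\end{align*}
Hence $N_p(\cF,M)\geq\|\phi^*\|_p/\|\phi\|_p$. Taking the supremum yields $N_p(\cF,M)\geq N_p(\cF,\R)$, and Lemma \ref{lem:upper} gives the reverse inequality.
\end{proof}

\end{document}
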